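# Asymptotic equivalences between biased systems of unstable particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unstable hard-core particles that hop, annihilate and coagulate on a chain are treated for arbitrary bias and reaction rates. For long lifetimes these systems are shown to be equivalent to a pure coagulation model, uniformly at large times and without any free-fermion condition. The density then takes a universal scaling form, whose exponential tail has an amplitude proportional to the square root of the decay rate. For any lifetime, the long-time form of all $k$-point correlation functions is derived.

---

Binary reactions of diffusing particles in one dimension are governed by fluctuations. Whether the particles annihilate or coagulate, their concentration falls off as $\bar c(t)\sim t^{-1/2}$, whereas rate equations give $t^{-1}$. This law has been observed for excitons on the chains of TMMC [1]. Excitons have a finite lifetime, however, so the power law eventually gives way to an exponential [1,2].

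Henkel, Orlandini and Schütz [3] related annihilation and coagulation of such unstable particles by a similarity transformation acting separately on each site (see also [4,5]). In the presence of a bias, their equivalence covers only stable particles on the free-fermion line. There the correlators are now known to be Pfaffians [6]. Stable particles off that line were studied approximately and numerically in [7].

For unstable particles, the most complete results we know are those of Henkel, Orlandini and Santos [8]. They concern the unbiased one- and two-point functions. The two-point function either carries a prefactor $t^{-1/2}$, which replaces the $t^{-3/2}$ of [3], or is controlled by a bound state. The derivation truncates the equations of motion and assumes that the relevant amplitudes do not vanish. Exact solutions exist for the special rates at which these equations decouple [9].

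Here we go further in two ways.

1. We extend the equivalence of [3] to arbitrary bias and reaction rates, as an asymptotic equivalence for long-lived particles. It holds across the whole crossover from algebraic to exponential decay.
2. For any lifetime, we determine the long-time form of the $k$-point correlators for all $k$ and any bias, and prove that their amplitudes are positive.

All proofs are in the appendix.

Each site of an infinite chain is empty ($n_x=0$) or holds one particle $A$ ($n_x=1$). The processes on each bond are listed in table 1, in the notation of [3].

| process | reaction | rate |
|---|---|---|
| hopping | $A\emptyset\to\emptyset A$; $\ \emptyset A\to A\emptyset$ | $D_R$; $\ D_L$ |
| annihilation | $AA\to\emptyset\emptyset$ | $2\alpha$ |
| coagulation | $AA\to\emptyset A$; $\ AA\to A\emptyset$ | $\gamma_R$; $\ \gamma_L$ |
| death | $A\emptyset\to\emptyset\emptyset$; $\ \emptyset A\to\emptyset\emptyset$ | $\delta$; $\ \delta$ |

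*Table 1: Processes and rates.*

We put
$$2D=D_L+D_R,\qquad 2\gamma=\gamma_L+\gamma_R,\qquad u=\alpha+\gamma-\delta ,\tag{1}$$
and assume only that $D$, $\delta$ and $\alpha+\gamma$ are positive. The quantum Hamiltonian of the master equation has the spectrum of an XXZ chain [10], which is a free-fermion chain for $u=D$.

Initially the sites are occupied independently with probability $0<\rho\le1$. For $x_1<\dots<x_k$ we write $C_k(x;t)=\langle n_{x_1}\cdots n_{x_k}\rangle(t)$, so that $\bar c=C_1$. The sign $\simeq$ means that the ratio of the two sides tends to one.

We begin with the equivalence.

**I. Slow decay.** Write $\gamma_{L,R}=\gamma^0_{L,R}+\delta$ with $\gamma^0_{L,R}\ge0$. The system then consists of particles with lifetime $1/(2\delta)$ that coagulate at the rates $\gamma^0_{L,R}$. Keep $D_{L,R}$, $\alpha$, $\gamma^0_{L,R}$ and $\rho$ fixed, with $u>0$. Put $\theta=\alpha/u\in[0,1]$, and exclude the single case $\theta=\rho=1$.

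Let $S_*$ be the system with the same $D_{L,R}$ and $\delta$, with $\alpha=0$ and $\gamma^0_{L,R}=D_{L,R}$, started from the full lattice. Let $N(I)$ be the number of particles in a finite set $I$. Then for all $I$,
$$\Big|\big\langle(-\theta)^{N(I)}\big\rangle(t)-\mathbb P_*\big(N(I)=0\text{ at time }t\big)\Big|\le\varepsilon(\delta,t)\,|I|\,\bar c_*(t).\tag{2}$$
Here $\varepsilon$ does not depend on $I$, and tends to zero as $\delta\to0$ and $t\to\infty$, with no relation required between $\delta$ and $t$. In the same limit,
$$\bar c(t)\simeq\frac{\alpha+\gamma-\delta}{2\alpha+\gamma-\delta}\,\sqrt{\frac{\delta}{D}}\;e^{-2\delta t}\,\Phi(2\delta t).\tag{3}$$
The function $\Phi$ is continuous, non-increasing, and independent of all rates and of $\rho$. It satisfies
$$(\pi s)^{-1/2}\le\Phi(s)\le e^{s}(\pi s)^{-1/2},\qquad \tfrac12\le\Phi(\infty)\le1 .\tag{4}$$

The transformation of [3] keeps each particle independently with probability $1/(1+\theta)$. Applied to $S_*$, it would make the left side of (2) vanish. Thus (2) says that the system is asymptotically this image of $S_*$, on regions as large as any fixed number of mean particle spacings.

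It was noted in [3] that the initial density enters the exponential tail. By (3), this dependence disappears at leading order in $\delta$. For the TMMC rates quoted in [3], $\sqrt{\delta/D}$ lies between $10^{-5}$ and $10^{-4}$.

We next fix $\delta>0$, allow arbitrary rates in table 1, and let $t\to\infty$. In all cases
$$\bar c(t)\simeq\rho_\infty e^{-2\delta t},\qquad\rho_\infty>0 .\tag{5}$$
The higher correlators depend on the sign of $u$.

**II. $\delta<\alpha+\gamma$.** For fixed $x$,
$$C_k(x;t)\simeq A_k\,h_k(x)\,\rho_\infty^k\,(2Dt)^{-k(k-1)/4}\,e^{-2k\delta t},\qquad A_k=\prod_{j=1}^k\frac{\Gamma(j/2)}{\sqrt\pi\,(j-1)!}.\tag{6}$$
The profile is a polynomial, positive for $x_1<\dots<x_k$:
$$h_k=\mathcal W\Delta,\qquad \Delta(x)=\prod_{i<j}(x_j-x_i),\qquad \mathcal W=\prod_{i<j}\frac{D_LT_iT_j+D_R-2(D-u)T_i}{2u},\tag{7}$$
where $T_i$ shifts $x_i$ to $x_i+1$. For example, $h_2=x_2-x_1-1+D/u$. Moreover, uniformly in $x$,
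$$\frac{C_k(x;t)}{\bar c(t)^k}-\operatorname{Pf}\Big[\operatorname{erf}\frac{x_j-x_i}{\sqrt{8Dt}}\Big]\longrightarrow0 .\tag{8}$$
For odd $k$ the matrix is bordered by a last column of $+1$ and a last row of $-1$, with zero in the corner.

**III. $\delta=\alpha+\gamma$.** Uniformly in $x$, $\;C_k(x;t)/\bar c(t)^k\to1$.

**IV. $\delta>\alpha+\gamma$.** Define $Y_j$ by
$$D_LY_{j-1}+D_RY_{j+1}=2(D-u)Y_j\quad(0<j<k),\qquad Y_0=Y_k=1 .\tag{9}$$
Then $0<Y_j<1$ for $0<j<k$. There is a constant $a_k>0$ such that, for fixed $x$,
$$C_k(x;t)\simeq a_k\,e^{-E_kt}\prod_{j=1}^{k-1}Y_j^{\,x_{j+1}-x_j-1},\qquad E_k=2k\delta-2|u|\sum_{j=1}^{k-1}(1-Y_j).\tag{10}$$
If $D_LD_R>0$, put $\cosh\xi=(D-u)/\sqrt{D_LD_R}$ and $e^{2\varphi}=D_R/D_L$. Solving (9) gives
$$E_k=2k(\alpha+\gamma)+2\sqrt{D_LD_R}\,\sinh\xi\;\frac{\cosh k\xi-\cosh k\varphi}{\sinh k\xi}.\tag{11}$$

For $k=2$ without bias, II and IV confirm the time dependence predicted in [8]. In particular $E_2=4\delta-2u^2/(D-u)$. The bias first affects the relaxation rates at $k=3$.

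In II and III the limiting ratios $C_k/\bar c^{\,k}$ involve the reaction rates only through $u$. In this sense, annihilation and coagulation are also equivalent at finite lifetime for any bias.

Several ingredients are known from other problems. The observables $(-\theta)^N$ appear in [5,6]. The exponent in (6) is that of vicious walkers [11], and was found for partially reacting, totally asymmetric walkers in [12]. The operator $\mathcal W$ is the Bethe ansatz factor, and (11) is Bethe's bound-state energy at imaginary total momentum [13]. The continuum model behind $\Phi$ is a special case of the Brownian net with killing [14].

In summary, the equivalence between annihilation and coagulation holds for long-lived particles at any bias, away from the free-fermion line, and uniformly at large times. At finite lifetime, the long-time form of every correlator is fixed by a soluble non-stochastic few-body problem. We have not obtained $\Phi$, or the constants $\rho_\infty$ and $a_k$ at finite $\delta$, in closed form.

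## Appendix

We write $\mu=2\delta$ and use $\|\cdot\|$ for the supremum norm. Constants $K$ may change from line to line. The process is constructed from independent Poisson clocks, one for each reaction on each bond [15].

*Equations of motion.* The generator of a bond $(1,2)$ acts as
$$\begin{aligned}n_1&\mapsto D_Ln_2-(D_R+\delta)n_1-g_Rn_1n_2,\\ n_2&\mapsto D_Rn_1-(D_L+\delta)n_2-g_Ln_1n_2,\\ n_1n_2&\mapsto-2(\alpha+\gamma)n_1n_2,\end{aligned}$$
with $g_{R,L}=2\alpha+\gamma_{R,L}-\delta\mp(D_R-D_L)$. Summing over bonds gives
$$\partial_tC_k=(M_k-k\mu)C_k-V_kC_{k+1},\qquad M_k=\mathcal L_k-2ub.\tag{A.1}$$
Here $\mathcal L_k$ generates the $k$-particle exclusion process with right rate $D_L$ and left rate $D_R$, and $b(x)$ counts adjacent pairs. The bounded operator $V_k$ adds a vacant right or left neighbour to the set $x$, with coefficient $g_R$ or $g_L$.

In particular, $\tilde c=e^{\mu t}\bar c$ obeys
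$$\tilde c\,'(t)=-2(\alpha+u)\,e^{\mu t}\langle n_0n_1\rangle(t).\tag{A.2}$$

*The system $S_*$.* In this part and the next, $K$ is independent of $\delta\le\frac12$. We build $S_*$ from coalescing random walk paths, one from each site, and put Poisson marks of rate $\mu$ on the time axis of each site. The particles are the endpoints of the unmarked paths.

Let $\tau_y$ be the meeting time of the paths from $0$ and $y$. Their distance is a symmetric walk with rate $2D$ in each direction. Therefore
$$\mathbb P(\tau_1>t)\simeq(2\pi Dt)^{-1/2},\qquad \mathbb Ee^{-\mu\tau_y}=\lambda^{|y|},\qquad 1-\lambda\simeq\sqrt{\delta/D}.$$

Let $J_t$ be the set of sites whose path is unmarked and ends at $0$ at time $t$, so that $\bar c_*(t)=\mathbb P(J_t\ne\emptyset)$. Let $\partial J$ denote the set of bonds with exactly one end in $J$. Translation invariance gives
$$2\bar c_*(t)\le\mathbb E|\partial J_t|=2e^{-\mu t}\big(1-\mathbb E[e^{-\mu\tau_1};\tau_1\le t]\big)\le Ke^{-\mu t}m(t),\tag{A.3}$$
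where $m(t)=(1+t)^{-1/2}+\sqrt\mu$.

Similarly, $\mathbb E|J_t|=e^{-\mu t}$ and $\mathbb E|J_t|^2\le e^{-\mu t}\sum_y\lambda^{|y|}$. The Cauchy–Schwarz inequality and (A.3) give the first pair of bounds in
$$\frac{1-\lambda}{1+\lambda}\le\tilde c_*(\infty)\le1-\lambda,\qquad \mathbb P(\tau_1>t)\le\tilde c_*(t)\le e^{\mu t}\,\mathbb P(\tau_1>t).\tag{A.4}$$
The second pair holds because the density without marks is $\mathbb P(\tau_1>t)$.

For the scaling limit, fix $\epsilon>0$ and keep only the paths from $\ell\mathbb Z$, where $\ell=\lceil\epsilon\sqrt{D/\delta}\,\rceil$. Count each particle by the rightmost unmarked path ending on it. The density of this sparse system then obeys $\ell\,\tilde c_\ell(t)=\mathbb P(\sigma>t)$. Here $\sigma$ is the first time at which a path from some $j\ell>0$, unmarked so far, joins the path from $0$.

The paths with $j>n$ change this probability by at most $\sum_{j>n}\lambda^{j\ell}$, which is small for large $n$, uniformly in $\delta$. With only $j\le n$ kept, the probability over the marks is a function of the meeting times of neighbouring paths. It is continuous except where one of these times equals $t$.

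By Donsker's theorem for coalescing walks [16], the meeting times, multiplied by $\mu$, converge jointly to those of coalescing standard Brownian motions started at $0,\epsilon,\dots,n\epsilon$. The common drift drops out, and the limiting times are finite and have no atoms. Hence the monotone functions $\sqrt{D/\delta}\,\tilde c_\ell(s/\mu)$ converge uniformly on $[0,\infty]$ to a continuous function $\Phi_\epsilon(s)$ that is independent of the rates.

A particle of $S_*$ that is missing from the sparse system descends, along an unmarked path, from such a particle at any earlier time. So $\tilde c_*-\tilde c_\ell\ge0$ is non-increasing. At $t=\epsilon/\mu$ it is at most $e^\epsilon\,\mathbb P(\tau_1>t)-\mathbb P(\tau_\ell>t)/\ell$. After multiplication by $\sqrt{D/\delta}$, this bound tends to
$$e^\epsilon(\pi\epsilon)^{-1/2}-\epsilon^{-1}\operatorname{erf}(\sqrt\epsilon/2)=O(\sqrt\epsilon).$$
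It follows that $\Phi=\lim_{\epsilon\to0}\Phi_\epsilon$ exists, and that $\sqrt{D/\delta}\,\tilde c_*(s/\mu)\to\Phi(s)$ uniformly on each $[s_0,\infty]$ with $s_0>0$.

The bounds (A.4) give (4), and they also cover the range of small $\mu t$. Thus, as $\delta\to0$ and $t\to\infty$ in any manner,
$$\tilde c_*(t)\simeq\sqrt{\delta/D}\;\Phi(\mu t).\tag{A.5}$$
In this limit $\tilde c_*$ is comparable to $m$. Also, changing $t$ by a factor $1\pm\epsilon$ changes $\tilde c_*$ by a relative amount that vanishes with $\epsilon$. In particular, $\bar c_*(t)-\bar c_*(t+1)=o(\bar c_*(t))$.

*Proof of I.* Put $z_x=(-\theta)^{n_x}=1-(1+\theta)n_x$, so that $|z_x|\le1$. Spontaneous decay acts as $z_x\mapsto\mu(1-z_x)$. Evaluating the remaining bond generator on the four states gives
$$z_1z_2\mapsto0,\qquad z_1\mapsto D_R(1-z_1)+D_L(z_1z_2-z_1)+\kappa_Rn_1n_2,$$
where $\kappa_R=(1+\theta)(2\alpha+\gamma_R^0-D_R-\theta D_L)$. The mirror image holds for $z_2$, with a constant $\kappa_L$.

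Apart from the $\kappa$ terms, the action on $\prod_{x\in I}z_x$ is that of a Markov process $I_t$ on finite sets. Each site copies the membership of its right neighbour at rate $D_R$ and of its left neighbour at rate $D_L$, and is deleted at rate $\mu$. This is the construction of $S_*$ read backwards in time. Thus $I_t$ is a disjoint union of $|I|$ sets, each distributed as a translate of $J_t$, and $\mathbb P(I_t=\emptyset)=\mathbb P_*(N(I)=0)$.

Put $\zeta=1-(1+\theta)\rho$, so that $|\zeta|<1$. By Duhamel's formula, the difference in (2) equals
$$\mathbb E\big[\zeta^{|I_t|};I_t\ne\emptyset\big]+\int_0^t\mathbb E\,R(I_{t-s},s)\,ds,\qquad R(J,s)=\sum_{e\in\partial J}\kappa_e\Big\langle\prod_{x\in e}n_x\prod_{x\in J\setminus e}z_x\Big\rangle(s),\tag{A.6}$$
where $\kappa_e$ is $\kappa_R$ at a right boundary and $\kappa_L$ at a left one. Clearly $|R(J,s)|\le K|\partial J|\,\langle n_0n_1\rangle(s)$.

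At early times we need a better bound. Fix $s_1$, and call a site quiet if no clock involving it rings before $s_1$. Given the clocks, each quiet site of $J\setminus e$ keeps its initial value, influences nothing else, and contributes a factor $\zeta$. Sites of equal parity are quiet independently, each with probability at least $e^{-Ks_1}$. Hence, for $s\le s_1$,
$$|R(J,s)|\le K|J|\,\beta^{|J|},\qquad |\zeta|\le\beta=\beta(s_1)<1 .$$

A set of at most $n$ sites dies out in unit time with probability at least $1/K_n$. So
$$\mathbb P(0<|J_t|\le n)\le K_n\big(\bar c_*(t)-\bar c_*(t+1)\big)=o(\bar c_*(t)).$$
Letting $n$ grow gives $\mathbb E\,|J_t|\beta^{|J_t|}=o(\bar c_*(t))$.

Both $|\partial J|$ and $|J|\beta^{|J|}$ are subadditive under disjoint unions. Using (A.2) and (A.3), the modulus of (A.6) is therefore at most
$$|I|\,e^{-\mu t}\big[o(m(t))+K\,G(s_1,t)\big],\qquad G(s_1,t)=\int_{s_1}^tm(t-s)\,\big(-\tilde c\,'(s)\big)\,ds.\tag{A.7}$$
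Here the first term refers to fixed $s_1$, and $K$ does not depend on $s_1$. It remains to show that $G/m$ is small. Since $-\tilde c\,'\ge0$, exchanging the integrals gives
$$\frac1L\int_T^{T+L}G(s_1,t)\,dt\le\big(2L^{-1/2}+\sqrt\mu\big)\,\tilde c(s_1).\tag{A.8}$$

First take $I=\{0\}$, for which (A.6) equals $\bar c_*-(1+\theta)\bar c$. For all $t$ this gives $\tilde c\le2\tilde c_*+KG(0,t)$. Using (A.8) with $L=T$ and the monotonicity of $\tilde c$, we obtain $\tilde c\le Km$. In particular $\limsup_{\delta\to0}\tilde c(s_1)\le Ks_1^{-1/2}$.

Next use (A.7) and (A.8) with $L=\epsilon T$, and let $s_1\to\infty$ after the joint limit. The averages of $(1+\theta)\tilde c$ and $\tilde c_*$ over $[T,(1+\epsilon)T]$ then differ by $o(m(T))$. Both functions are monotone, so letting $\epsilon\to0$ gives $(1+\theta)\tilde c\simeq\tilde c_*$. With (A.5), this proves (3).

Finally, splitting the integral at $(1-\epsilon)t$ gives
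$$G(s_1,t)\le m(\epsilon t)\,\tilde c(s_1)+2\big[\tilde c((1-\epsilon)t)-\tilde c(t)\big].$$
By (3), the second term is an arbitrarily small multiple of $m(t)$ for small $\epsilon$. The first term is then made equally small by taking $s_1$ large. This proves (2).

*The $k$-particle problem.* From now on all rates are fixed. The semigroup $e^{tM_k}$ is positive, and
$$Q_t:=e^{tM_k}1=\mathbb E\exp\Big(-2u\int_0^tb\,ds\Big).$$
Under $\mathcal L_k$, the gaps $d_j=x_{j+1}-x_j-1$ form an irreducible chain. Two copies driven by the same clocks preserve the componentwise order of their gaps, and $b$ is a decreasing function of the gaps.

Let $u<0$ and $\psi=\prod_jY_j^{d_j}$. In $M_k\psi/\psi$, a gap $d_j=0$ contributes $-2u$. A gap $d_j>0$ contributes $(D_LY_{j-1}+D_RY_{j+1})/Y_j-2D$, which also equals $-2u$ by (9). Adding the two outward jumps gives $M_k\psi=\Lambda_k\psi$, with
$$\Lambda_k=2|u|(k-1)-D_L(1-Y_{k-1})-D_R(1-Y_1)=2|u|\sum_j(1-Y_j).\tag{A.9}$$
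The last equality follows by summing (9). Thus $E_k=k\mu-\Lambda_k$.

We have $Y_j=\mathbb Ee^{-2|u|\tau}$, where $\tau$ is the exit time from $(0,k)$ of a walk started at $j$ that steps down at rate $D_L$ and up at rate $D_R$. So $0<Y_j<1$, and both $Y_1$ and $Y_{k-1}$ decrease with $k$. By (A.9), $E_{k+1}-E_k\ge2(\alpha+\gamma)$.

Transposing $M_k$ exchanges $D_L$ and $D_R$. Hence $\psi^*=\prod_jY_{k-j}^{d_j}$ is a summable left eigenvector with the same eigenvalue. By the coupling, $Q_t$ is largest at $d=0$, where it is at most $e^{\Lambda_kt}\sum_d\psi^*$.

For $u\ge0$ put $\Lambda_k=0$ and $E_k=k\mu$. In all cases we then have
$$\|e^{tM_k}\|\le Ke^{\Lambda_kt},\qquad E_{k+1}>E_k.\tag{A.10}$$

*A priori bounds.* We claim that, with $K_k$ independent of the initial distribution,
$$\|C_k(t)\|\le K_ke^{-E_kt}.\tag{A.11}$$

By reflection we may assume $\gamma_R\ge\gamma$. Every particle is then removed by the bond on its right at a rate of at least $r=\min(\delta,2\alpha+\gamma)>0$.

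Choose $a>0$ with $2D(e^a-1)=r/2$. For a set $X$ of $n$ sites, put $\omega(y)=\sum_{x\in X}e^{-a|y-x|}$. Let $Z$ be the sum of $\prod\omega$ over all sets of $n$ particles. Each term of $Z$ is destroyed at a rate of at least $nr$, while hopping increases it at a relative rate of at most $nr/2$. Therefore $C_n(X;t)\le\langle Z\rangle\le K_ne^{-nrt/2}$.

Take $n>k$ with $nr/2>E_k$, and choose $E_k<E'<\min(E_{k+1},nr/2)$. Duhamel's formula for (A.1), together with (A.10), passes the bound $Ke^{-E't}$ from $C_{j+1}$ to $C_j$ as long as $j>k$. At $j=k$ it gives (A.11).

*Proof of (5) and IV.* Let $u<0$, or let $k=1$, in which case $\psi=\psi^*=1$. The kernel $e^{t(M_k-\Lambda_k)}(d,d')\,\psi(d')/\psi(d)$ is an irreducible Markov semigroup with the summable invariant measure $\psi\psi^*$. Moreover $e^{t(M_k-\Lambda_k)}(d,d')\le\psi^*(d')/\psi^*(d)$. Dominated convergence therefore gives, for bounded $f$,
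$$e^{t(M_k-\Lambda_k)}f\to\psi\,\frac{\sum\psi^*f}{\sum\psi^*\psi}\quad\text{pointwise.}$$

Let $\mathcal M(t)=\sum_d\psi^*C_k$. By (A.1) and (A.11), $(e^{E_kt}\mathcal M)'=O(e^{-(E_{k+1}-E_k)t})$, so $e^{E_kt}\mathcal M$ converges. Apply Duhamel's formula from a time $s$, let $t\to\infty$, and then let $s\to\infty$. This gives $e^{E_kt}C_k\to a_k\psi$ with $a_k\ge0$. If $a_k=0$, then $\mathcal M=O(e^{-E_{k+1}t})$. We now rule this out.

Put $\Psi=\psi^*e^{-\epsilon|x_1|}$ and $\mathcal N=\sum_x\Psi C_k$. The extra factor affects only the jumps of $x_1$, so $M_k^{\top}\Psi\ge(\Lambda_k-K\epsilon)\Psi$. Choose $\epsilon$ such that $E'=E_k+K\epsilon<E_{k+1}$. For any initial distribution,
$$e^{E't}\mathcal N(t)\ge\mathcal N(0)-\int_0^\infty e^{E's}\sum_x\Psi\,|V_kC_{k+1}(s)|\,ds.\tag{A.12}$$

Let $\mathcal E_R$ be the event that the particles in $[-R,R]$ are exactly those at $1,\dots,k$. For initial distributions supported on $\mathcal E_R$ we have $\mathcal N(0)\ge e^{-\epsilon}$. To find $k+1$ particles at given sites and a given time, one of them must have come from outside $[-R,R]$. By (A.11) and dominated convergence, the integral in (A.12) therefore tends to zero as $R\to\infty$, uniformly over these distributions. So $\mathcal N(t)\ge\frac12e^{-\epsilon}e^{-E't}$ for large $R$.

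Our system lies in $\mathcal E_R$ at time $1$ with positive probability. Indeed, in a full window a pair reaction can create a vacancy on each side of $1,\dots,k$, and deaths can then enlarge these vacancies. For our translation invariant state, $\mathcal N$ is a constant multiple of $\mathcal M$. Hence $\mathcal M\ge e^{-E't}/K$ for $t\ge1$, and $a_k>0$. This proves IV, and (5) with $\rho_\infty=a_1$.

*Asymptotics of $Q_t$ for $u\ge0$.* Let $B_R$ be the indicator that some gap is at most $R$. Such a gap closes within time $\frac12$ with a probability bounded below. So
$$B_R\le K_R\int_0^1e^{sM_k}b\,ds.\tag{A.13}$$

By the coupling, $e^{t\mathcal L_k}b$ is largest at $d=0$ and decreases there with $t$. Apply Jensen's inequality to (A.10) for an auxiliary value $u'<0$. This bounds the limit of $\|e^{t\mathcal L_k}b\|$ by $\Lambda_k/(2|u'|)=\sum_j(1-Y_j)$, which vanishes as $u'\to0$. Since $e^{tM_k}\le e^{t\mathcal L_k}$, it follows that
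$$\|e^{tM_k}B_R\|\to0.\tag{A.14}$$
For $u=0$ we have $Q_t=1$. For $u>0$ we have $\partial_tQ_t=-2u\,e^{tM_k}b$, so (A.13) also gives
$$e^{tM_k}B_R\le K_R\,(Q_t-Q_{t+1}).\tag{A.15}$$

Now let $u>0$, and let $\mathcal G$ generate $k$ independent walks with the jump rates of $\mathcal L_k$. For ordered $x$, $(\mathcal G-M_k)f(x)$ is a sum over the adjacent pairs $(i,i+1)$ of
$$\big[D_LT_iT_{i+1}+D_R-2(D-u)T_{i+1}\big]f,$$
evaluated at the point $T_{i+1}^{-1}x$, whose $i$th and $(i+1)$th coordinates coincide. The product of this operator with $\mathcal W$ is symmetric in $i$ and $i+1$. These terms therefore vanish when $f=\mathcal W\chi$ with $\chi$ antisymmetric, so $M_k\mathcal W\chi=\mathcal W\mathcal G\chi$.

Take $\chi_t=e^{t\mathcal G}\operatorname{sgn}\Delta$. Since $\mathcal W1=1$, we have $\mathcal W\chi_0=1$ whenever all gaps exceed $k$. Hence
$$|Q_t-\mathcal W\chi_t|\le K\,e^{tM_k}B_k.\tag{A.16}$$

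Let $p_t$ be the one-particle kernel. Then $\chi_t(x)=\sum_{y_1<\dots<y_k}\det[p_t(y_j-x_i)]$. Translate so that all $x_i\ge0$, and expand
$$p_t(y-x)=\sum_{l}\binom xl\nabla^lp_t(y),\qquad\nabla f(y)=f(y-1)-f(y).$$
The local central limit theorem holds for differences of every order, since all moments are finite. It shows that $(2Dt)^{(l+1)/2}\nabla^lp_t$, centred and rescaled, converges in $L^1$ to the Hermite polynomial $\mathrm{He}_l$ times the standard Gaussian density.

In the Cauchy–Binet expansion, the term $l=0,\dots,k-1$ therefore dominates. With $\nu=k(k-1)/4$ and a standard Gaussian vector $\eta$,
$$(2Dt)^\nu\chi_t(x)\to\frac{\Delta(x)\,\mathbb E|\Delta(\eta)|}{\prod_{j=1}^kj!}=A_k\Delta(x).$$
Here we used Mehta's integral $\mathbb E|\Delta(\eta)|=\prod_{j=1}^k\Gamma(1+j/2)/\Gamma(3/2)$ [17]. So $(2Dt)^\nu\mathcal W\chi_t\to A_kh_k$.

By (A.15) and (A.16), for some $K>1$,
$$KQ_{t+1}\le(K-1)Q_t+\mathcal W\chi_t,\qquad (K+1)Q_t\ge KQ_{t+1}+\mathcal W\chi_t.$$
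The first inequality shows that $(2Dt)^\nu Q_t$ is bounded and that its upper limit is at most $A_kh_k$. The second then shows that its lower limit is at least $A_kh_k$. In particular $h_k\ge0$.

The polynomial $\mathcal G\Delta$ is antisymmetric and of lower degree than $\Delta$, so it vanishes. Hence $M_kh_k=0$. Since $h_k$ has leading term $\Delta$, irreducibility gives $h_k>0$. For fixed $x$ we conclude, using (A.15) again, that
$$Q_t\simeq A_kh_k(2Dt)^{-\nu},\qquad e^{tM_k}B_R=o(Q_t).\tag{A.17}$$

A unit shift changes $\chi_t$ by $O(t^{-1/2})$, uniformly in $x$. So (A.14) and (A.16) give $\|Q_t-\chi_t\|\to0$. The central limit theorem and de Bruijn's formula [18],
$$\mathbb E\operatorname{sgn}\Delta(X+\eta)=\operatorname{Pf}\big[\operatorname{erf}\tfrac12(X_j-X_i)\big],$$
then show that $Q_t$ is uniformly close to the Pfaffian in (8).

*Proof of II and III.* Put $\tilde C_k=e^{k\mu t}C_k$. Equations (A.1) and (A.11) give
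$$\big|\tilde C_k(t)-e^{(t-s)M_k}\tilde C_k(s)\big|\le K\int_s^te^{-\mu s'}Q_{t-s'}\,ds'.$$
The right side is at most $Ke^{-\mu s}$. For fixed $x$ and $u>0$, (A.17) gives $Q_{t-s'}\le K(1+s')^\nu Q_t$. The right side divided by $Q_t$ is thus also small for large $s$, uniformly in $t$.

At the fixed time $s$, distant sites are nearly independent, because the initial state is a product and influence spreads at finite speed [15]. So for each $\epsilon>0$ there is an $R$ with
$$|\tilde C_k(s)-\tilde c(s)^k|\le\epsilon+K_sB_R.$$
Apply $e^{(t-s)M_k}$, and take the limits $t\to\infty$, $\epsilon\to0$ and $s\to\infty$, in this order.

With (A.14), this gives $\|\tilde C_k(t)-\rho_\infty^kQ_t\|\to0$, which proves III and (8). With (A.17), it gives $\tilde C_k(x;t)\simeq\rho_\infty^kQ_t(x)$ for fixed $x$, which proves (6).
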